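\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\calS}{\mathcal S}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Pareto Optima and Isolation in Smoothed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random linear noise has two well-known effects on an optimization problem with $n$ binary variables. It makes the optimum unique, even when the noise takes only polynomially many values. And when there are a fixed number of objectives, it leaves only polynomially many Pareto optima in expectation. We ask what remains of these facts when some of the variables are set by an opponent, in an arbitrary game of perfect information.

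We show that both facts become false, and that both become true again when ``polynomial'' is replaced by ``quasi-polynomial''. To make the optimal play of every game unique, random weights of range $n^{\Theta(\log n/\log\log n)}$ are necessary and sufficient. The smoothed number of Pareto optimal guarantees is at most $n^{O(\log n)}$ for any fixed number of objectives, one of which may be unperturbed, and it can be $n^{\Omega(\log n/\log\log n)}$ with two objectives. It follows that backward induction finds the exact Pareto set of a multiobjective game on an acyclic graph, a PSPACE-hard task, in smoothed quasi-polynomial time.

The upper bounds follow the near-ties of a game through a sequence of scales. The lower bounds come from a game in which optimal play measures the noise on later moves, and those moves then make a finer measurement.
\end{abstract}

\section{Introduction}

This paper carries the smoothed analysis of Pareto optima from optimization problems over to games.

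\subsection{Multiobjective games and Pareto optima}

Many decisions are made in steps, with someone else acting in between. A firm commits to projects and a competitor responds; a controller spends time and energy while the environment causes faults. A solution to such a problem is a \emph{strategy}. With several criteria, a strategy is judged by its \emph{guarantee}, the vector listing its worst outcome in each criterion. The available tradeoffs are the guarantees that no other guarantee dominates.

These Pareto optima are harder to find than those of an ordinary optimization problem. Consider a game on an acyclic graph with two additive objectives. Deciding whether one given vector can be guaranteed is PSPACE-hard, since the objectives $s$ and $-s$ express subset-sum games~\cite{FJ15,BG23}. The natural algorithm is backward induction with dominated vectors discarded, in the style of Nemhauser and Ullmann~\cite{NU69}. Its running time is governed by the number of Pareto optima, which can be exponential.

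\subsection{Smoothed analysis and isolation}

Without an opponent, the exponential examples are fragile. In smoothed analysis~\cite{ST04} an adversarial instance is perturbed at random, and a perturbation of the coefficients is known to leave only polynomially many Pareto optima. The simplest form of this phenomenon is the Isolation Lemma of Mulmuley, Vazirani, and Vazirani~\cite{MVV87}. If each of $n$ variables receives a random weight from $\{1,\dots,W\}$, then any fixed set of solutions has a unique optimum except with probability $n/W$. The usual proof allows each solution an arbitrary base payoff in addition to its weight.

That proof depends on a monotonicity property: raising the weight of a variable can switch the variable on in the optimum, but never off. Games do not have this property. If we raise the weight of a late move, the opponent may respond by steering the play away from it. As one weight varies, the corresponding variable can therefore switch many times.

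\subsection{Previous work}

Beier and V\"ocking~\cite{BV04} proved the first polynomial bound on the smoothed number of Pareto optima. Their model has independent coefficients with densities bounded by $\phi$. For two objectives, Beier, R\"oglin, and V\"ocking~\cite{BRV07} obtained $O(n^2\phi)$. R\"oglin and Teng~\cite{RT09} handled $d$ perturbed linear objectives together with one arbitrary objective. Moitra and O'Donnell~\cite{MO12}, whose paper is our starting point, improved that bound to $O(n^{2d}\phi^{d(d+1)/2})$ for fixed $d$. Brunsch and R\"oglin~\cite{BR15} obtained $O(n^{2d}\phi^d)$ for quasiconcave densities, and also treated higher moments and zero-preserving perturbations. Lower bounds appear in~\cite{BGRR14}. All of these papers concern a single decision maker.

For games with one objective, smoothed polynomial algorithms are known for deterministic mean-payoff and discounted games~\cite{LS24,LS26,ACL26}. There is also a literature on random minimax trees~\cite{Pea80,MS20}. In those settings each edge or leaf of the game has its own random variable. Our games have exponentially many positions, which share $O(n)$ random variables. This sharing arises even on a small graph once there are two objectives, because the right move then depends on what has been accumulated so far. We know of no earlier bound on the smoothed number of Pareto optima of a game, and no earlier isolation lemma for general games.

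\subsection{Our contribution}

We show that the price of an opponent is quasi-polynomial. For isolation we determine the necessary range of weights, $n^{\Theta(\log n/\log\log n)}$, up to the constant in the exponent. The lower bound holds for every distribution of the weights, including correlated ones.

For Pareto optima we allow everything that Moitra and O'Donnell allow: an arbitrary set of solutions, arbitrary bounded densities, and one arbitrary objective. We add an opponent and arbitrary bounded base payoffs. For fixed $d$ and polynomially bounded parameters, we prove an upper bound of $n^{O(\log n)}$ on every fixed moment, and a lower bound of $n^{\Omega(\log n/\log\log n)}$. We also show that these lower bounds disappear if the players alternate only a bounded number of times.

Two limitations should be noted. The exponents in our two Pareto bounds differ by a factor of $\log\log n$. Also, our lower bounds use base payoffs, and games in which the player to move depends on the position. We do not prove them for games on small graphs.

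\section{Our results and approach}

We now fix the model, state the theorems, and describe the ideas behind them.

\subsection{Problem definitions}

Logarithms are to base $2$, and $n\ge 2$ throughout.

\paragraph{Games.} A \emph{game} consists of a nonempty set $\calS\subseteq\{0,1\}^n$ of \emph{plays} and an owner, Max or Min, for each proper prefix of a play. The prefixes of plays are called \emph{positions}. They form a tree, whose root is the empty prefix. The owner of the current position moves to one of its children. A \emph{turn} is a maximal run of consecutive moves by one player.

Given a payoff function $\calS\to\R\cup\{-\infty\}$, the \emph{value} of a play is its payoff. The value of any other position is the maximum or minimum of its children's values, according to its owner. A play is \emph{optimal} if all of its prefixes have the same value.

\paragraph{Objectives.} Let $V$ be a $d\times n$ matrix with independent entries, each supported on $[-1,1]$ with density at most $\phi$. We write $V^i$ for its rows and $V_j$ for its columns. The objectives of a play $x$ are
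\[
\Obj^i(x)=g^i(x)+V^ix\qquad(1\le i\le d),
\]
together with an arbitrary fixed function $\Obj^{d+1}\colon\calS\to\R$. The \emph{base payoffs} $g^i\colon\calS\to[-R,R]$ are also arbitrary and fixed in advance, and $R\ge1$.

\paragraph{Pareto optima.} Both players know $V$. A \emph{strategy} for Max chooses a child at each of Max's positions. Its \emph{guarantee} is the coordinatewise minimum of $\Obj(x)\in\R^{d+1}$ over the plays $x$ consistent with it. We let $\PO$ be the set of guarantees that are maximal in the coordinatewise order. When Max owns every position and the base payoffs vanish, this is the model of~\cite{MO12}.

\subsection{Our results}

\begin{named}{Main Theorem}
\leavevmode
\begin{enumerate}
\item[(a)] For every game and every $q\ge1$,
\[
\Ex\bigl[|\PO|^q\bigr]^{1/q}\le R^d\,(2\phi n)^{O(qd^2\log n)}.
\]
\item[(b)] There are games with $d=1$ and $R=n^3$ such that, for $V$ uniform on $[-1,1]^n$, with probability $1-o(1)$,
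\[
|\PO|\ge n^{\Omega(\log n/\log\log n)}.
\]
\end{enumerate}
\end{named}

Suppose, for example, that adversarial coefficients in $[-1,1]$ receive uniform noise from $[-\sigma,\sigma]$, where $\sigma\le 1$. After dividing by $\sigma$ we have $R=n/\sigma$ and $\phi=1/2$. The expected number of Pareto optima is then at most $\sigma^{-d}n^{O(d^2\log n)}$.

\begin{named}{Isolation Theorem}
There are constants $C,c>0$ such that the following hold for all large $n$. Consider payoffs of the form $g(x)+\ip ux$, where $g\colon\calS\to\R$ and $u\in\{1,\dots,W\}^n$.
\begin{enumerate}
\item[(a)] Suppose $W\ge n^{C\log n/\log\log n}$ and $u$ is uniform. Then for every game and every $g$, the optimal play is unique with probability at least $1-1/n$.
\item[(b)] Suppose $W\le n^{c\log n/\log\log n}$. Then for every distribution of $u$, there are a game and a function $g$ for which the optimal play is unique with probability $o(1)$.
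\end{enumerate}
\end{named}

The next statement shows that the lower bounds really need many alternations. Base payoffs alone do not produce them.

\begin{named}{Few-Turns Proposition}
Suppose every play has at most $k$ turns.
\begin{enumerate}
\item[(a)] For $u$ uniform on $\{1,\dots,W\}^n$, the expected number of optimal plays is at most $\exp(2(n+1)^k/W)$.
\item[(b)] For $d=1$ and $V$ uniform on $[-1,1]^n$, we have $\Ex|\PO|=O\bigl((R+n)(n+1)^k\bigr)$.
\end{enumerate}
\end{named}

Finally, consider an acyclic digraph with $n$ edges and a start vertex. Each vertex has an owner, who chooses the next edge, and play ends at a sink. Each edge carries $d+1$ weights, the first $d$ of them random as above. The objectives are the sums of the weights along the path.

\begin{named}{Corollary}
Backward induction computes the Pareto set of such a game with $(2\phi n)^{O(d^2\log n)}$ additions and comparisons in expectation.
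\end{named}

\subsection{Our approach}

This subsection is informal, and the proofs do not rely on it.

\paragraph{Ties along one play.} Fix a play. The comparison made at its $j$th move involves the $j$th weight and later weights, but no earlier ones. Because of this triangular structure, a \emph{fixed} play is very unlikely to contain many near-ties. The difficulty is that the players select one play out of $2^n$, and they may select one that is full of near-ties.

\paragraph{Many scales.} We reveal the weights $O(\log n)$ bits at a time. After the first batch, a union bound shows that no play has more than about $n/\log n$ near-ties. So the plays that might still be optimal form a tree with only $2^{n/\log n}$ leaves. The next union bound is over these plays alone, and leaves $n/\log^2n$ near-ties. After $\log n/\log\log n$ batches there are none.

Using part of the randomness to identify candidates, and the rest to bound their probability, is the principle behind~\cite{BRV07,MO12}. Revealing coefficients by increasing precision appears in~\cite{BV06}. For Pareto optima we must also take a union bound over thresholds for the unperturbed objective. This is where we lose the factor $\log\log n$.

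\paragraph{A game that measures its own noise.} For the lower bounds, one player announces approximate values of linear forms in later weights, and the other may challenge any announcement. This is a standard use of alternation~\cite{CKS81}. Once a weight has been announced, the base payoff can cancel most of it, so the corresponding move becomes less noisy. We use the rows of a Hadamard matrix as the forms, as in weighing designs~\cite{Hot44}. Thus $m$ announcements of accuracy $\Delta$ determine $m$ weights to accuracy about $\Delta/\sqrt m$.

An announcement can be trusted only if the announced quantity is not close to a rounding boundary. Making all $m$ of them safe by a random shift of the boundaries, as in~\cite{SZ99}, would cost a factor $m$ and wipe out the gain. We instead let a few very precise announcements select safe shifts for many coarse ones. With three levels of this, accuracy improves by a factor $n^{\Omega(1)}$ while the supply of variables shrinks by only a polylogarithmic factor. The process can therefore be repeated $\Omega(\log n/\log\log n)$ times.

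\section{Outline of the proof}\label{sec:outline}

Here we state five lemmas and derive the two theorems and the Corollary from them. The lemmas are proved in Sections~\ref{sec:critical}--\ref{sec:staircase}, and the Few-Turns Proposition in Section~\ref{sec:turns}.

\subsection{Critical plays and forks}

Fix $b\in\R^d$. Given a matrix $V$ and a threshold $\tau\in\R$, assign to a play $x$ the payoff
\[
\min_{i\le d}\bigl(\Obj^i(x)-b^i\bigr)\quad\text{if }\Obj^{d+1}(x)\ge\tau,\qquad\text{and}\quad-\infty\quad\text{otherwise.}
\]
We call the resulting value of a position its \emph{slack}. Max can guarantee at least $(b,\tau)$ exactly when the root has nonnegative slack. Slacks are nonincreasing in $\tau$. We will often use the following fact:
\begin{equation}\label{eq:lip}
\text{raising entries of $V$ by amounts in $[0,\eta]$ raises each finite slack by an amount in $[0,n\eta]$.}
\end{equation}

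Let $T(V,\tau,\eps)$ be the set of \emph{critical} plays, meaning those whose prefixes all have slack in $[-\eps,\eps]$. For any set $T$ of plays, a \emph{fork} of $x\in T$ is an index at which some other member of $T$ first differs from $x$. Let $r(T)$ be the largest number of forks of a member of $T$, with $r(\emptyset)=0$. Then $r$ is monotone under inclusion, and $|T|\le2^{r(T)}$.

\begin{named}{Threshold Lemma}
Fix $V$ and $\eps$. One can designate a \emph{major} child of each non-terminal position, independently of $\tau$, so that every move of a play $x\in T(V,\tau,\eps)$ to a non-major child is a fork of $x$ in that set. Moreover, let $U=\bigcup_\tau T(V,\tau,\eps)$ and $r=\max_\tau r(T(V,\tau,\eps))$. Then $|U|\le(n+1)^r$, and there are at most $2|U|$ distinct nonempty sets $T(V,\tau,\eps)$.
\end{named}

\subsection{Scales}

Let $K\ge3$ be an integer and put $\eta_t=K^{-t}$. Let $V^{(t)}$ be $V$ with its entries rounded down to multiples of $\eta_t$. Define
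\[
T_t(\tau)=T(V^{(t)},\tau,2n\eta_t),\qquad U_t=\bigcup_\tau T_t(\tau),\qquad r_t=\max_\tau r(T_t(\tau)).
\]

\begin{named}{Refinement Lemma}
We have $T_{t+1}(\tau)\subseteq T_t(\tau)$. If $T_t(\tau)=T_t(\tau')$, then $T_{t+1}(\tau)=T_{t+1}(\tau')$.
\end{named}

\begin{named}{Box Lemma}
At most $|U_t|^d$ Pareto optima $(p,\tau)$ satisfy $\|p-b\|_\infty\le\eta_t/2$.
\end{named}

These three lemmas are deterministic. For the probabilistic one, call an index $j$ a \emph{$\gamma$-tie} of the pair $(\tau,x)$ if the position $x_1\cdots x_{j-1}$ has two children, and their slacks under $V$ and $\tau$ are finite and differ by at most $\gamma$.

\begin{named}{Tie Lemma}
Suppose a list of at most $N$ pairs $(\tau,x)$ is chosen as a function of $V^{(t)}$. For $r\ge1$, the probability that some listed pair has at least $r$ $\gamma$-ties is at most
\[
N\bigl(n(4\phi)^d\gamma/\eta_t\bigr)^r .
\]
This does not require the base payoffs to be bounded.
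\end{named}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Main Theorem (a)]
Fix $b$, $t$, and $r\ge1$. We first bound the probability that $r_t\le2r$ and $r_{t+1}\ge r$.

If $r_t\le2r$, choose one representative $\tau$ for each distinct nonempty set $T_t(\tau)$, and list the pairs $(\tau,x)$ with $x\in T_t(\tau)$. Otherwise list nothing. The list depends only on $V^{(t)}$. By the Threshold Lemma its length is at most $2(n+1)^{4r}$.

Suppose also that $r_{t+1}\ge r$. By the Refinement Lemma, there is a listed pair $(\tau,x)$ such that $x$ has at least $r$ forks in $T_{t+1}(\tau)$. At a fork, the slacks of the two children under $V^{(t+1)}$ differ by at most $4n\eta_{t+1}$. By~\eqref{eq:lip}, each fork is a $5n\eta_{t+1}$-tie. The Tie Lemma now gives
\begin{equation}\label{eq:step}
\Pr[r_t\le2r\text{ and }r_{t+1}\ge r]\le2\beta^r,\qquad\text{where }\beta=5n^2(n+1)^4(4\phi)^d/K.
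\end{equation}

Let $L=\lceil\log n\rceil$. Choose $K=(2\phi n)^{O(qd)}$ large enough that $\beta\le(n+1)^{-qd}/(8L)$. The sequence $r_t$ is nonincreasing and $r_0\le n$. Hence if $r_L\ge s\ge1$, some $t<L$ has $r_t\le2r_{t+1}$ and $r_{t+1}\ge s$. Summing~\eqref{eq:step} over $t<L$ and $r\ge s$, we obtain $\Pr[r_L\ge s]\le4L\beta^s$. Therefore
\[
\Ex\bigl[|U_L|^{qd}\bigr]\le\Ex\bigl[(n+1)^{qdr_L}\bigr]\le1+4L\sum_{s\ge1}(8L)^{-s}\le2.
\]
The first $d$ coordinates of any guarantee lie in $[-R-n,R+n]^d$. Cover this cube by at most $(2(R+n)K^L+1)^d$ boxes of side $\eta_L$, and let $b$ range over their centers. The Box Lemma and Minkowski's inequality give
\[
\Ex\bigl[|\PO|^q\bigr]^{1/q}\le2\bigl(2(R+n)K^L+1\bigr)^d\le R^d(2\phi n)^{O(qd^2\log n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Isolation Theorem (a)]
Let $V$ be uniform on $[0,1)^n$, so that $d=\phi=1$, and set $u_j=\lfloor WV_j\rfloor+1$. Take $g^1=g/W$, $\Obj^2=0$, and $b=\tau=0$. Then slacks are simply values.

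Let $A_t$ be the set of plays whose prefixes all have value within $2n\eta_t$ of the root's value, under $V^{(t)}$. Put $\rho_t=r(A_t)$. By~\eqref{eq:lip} we have $A_{t+1}\subseteq A_t$, and every fork in $A_{t+1}$ is a $5n\eta_{t+1}$-tie. If $\rho_t\le r\log n$, then $|A_t|\le n^r$. Listing the members of $A_t$ in that case, we get from the Tie Lemma
\[
\Pr[\rho_t\le r\log n\text{ and }\rho_{t+1}\ge r]\le(20n^3/K)^r.
\]
Take $K=40n^5$ and $L=\lceil\log n/\log\log n\rceil$, so that $(\log n)^L\ge n$. If $\rho_L\ge1$, then some $t<L$ has $\rho_t\le\rho_{t+1}\log n$ and $\rho_{t+1}\ge1$. Thus $\Pr[\rho_L\ge1]\le L/n^2\le1/n$.

If $W\ge K^L$, the entries of $u/W-V^{(L)}$ lie in $[0,2\eta_L]$. By~\eqref{eq:lip}, every play that is optimal for $u$ belongs to $A_L$. When $\rho_L=0$, this set has only one member.
\end{proof}

\begin{proof}[Proof of the Corollary]
List the edges in topological order of their tails, and encode paths by indicator vectors. A position with two children is then a choice at one vertex, and we give it to that vertex's owner. So the Main Theorem applies to the game started at any vertex, with any nonempty subset of that vertex's outgoing edges.

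Process the vertices in reverse order, adding their outgoing edges one at a time. An edge contributes the Pareto set of its head, translated by its weights. At a Max vertex we take the union of this set with the current one. At a Min vertex we take all coordinatewise minima of a vector from each set. In both cases we then discard dominated vectors. For sets of sizes $A$ and $B$ this takes $O(dA^2B^2)$ operations. Now apply Cauchy--Schwarz and the Main Theorem with $q=4$.
\end{proof}

\subsection{Proof of the lower bounds}

Both lower bounds come from one construction. It is a game equipped with two functions, $h\colon\calS\to[-n^3,n^3]$ and $a\colon\calS\to[0,1]$. For $w\in[-1,1]^n$ and $\theta\in[0,1]$, define the payoff
\[
f_\theta(x)=h(x)+\sum_jw_j(2x_j-1)\quad\text{if }a(x)\le\theta,\qquad f_\theta(x)=-\infty\quad\text{otherwise.}
\]
Let $v(\theta)$ be the value of the root.

\begin{named}{Staircase Lemma}
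There is a number $\delta_*=n^{-\Theta(\log n/\log\log n)}$ with the following property. For each positive integer $W\le1/(3\delta_*)$ there is a random game, with functions $h$ and $a$ as above, such that for every fixed $w\in[-1,1]^n$ the following hold with probability $1-o(1)$, uniformly in $w$.
\begin{enumerate}
\item[(i)] There is a real $v_0$ such that $|v(\theta)-\theta-v_0|\le\delta_*$ for all $\theta\in[0,1]$.
\item[(ii)] If every $w_j$ is a multiple of $1/W$, then $f_1$ has at least two optimal plays.
\end{enumerate}
\end{named}

\begin{proof}[Proof of Main Theorem (b) and Isolation Theorem (b)]
For any distribution of $w$, averaging yields one fixed game for which (i) and (ii) hold with probability $1-o(1)$ over $w$.

For the Main Theorem, take $w=V$, $g^1=h/2$, and $\Obj^2=-a$. Among guarantees with second coordinate at least $-\theta$, the largest first coordinate is $(v(\theta)+\sum_jw_j)/2$, and some Pareto optimum attains it. By (i), these numbers are distinct for $\theta=0,3\delta_*,6\delta_*,\dots$. Hence $|\PO|\ge1/(3\delta_*)$.

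For the Isolation Theorem, take $w=u/W$ and $g=Wh/2$. Then $g(x)+\ip ux=(Wf_1(x)+\sum_ju_j)/2$, and (ii) applies.
\end{proof}

\section{Critical plays}\label{sec:critical}

In this section we prove the three deterministic lemmas. Call a position \emph{close} if its slack lies in $[-\eps,\eps]$. Every non-terminal position has a child with the same slack. So if a position and all of its prefixes are close, it extends to a critical play.

\begin{proof}[Proof of the Threshold Lemma]
At a Max position, consider for each child the set of $\tau$ for which its slack is at least $-\eps$. These sets are downward closed, hence nested. Let the major child be one with the largest set. Whenever the position is close, some child has slack at least $-\eps$, and no child has slack above $\eps$. So the major child is close. At a Min position, argue symmetrically with the upward closed sets of $\tau$ for which the slack is at most $\eps$.

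It follows that if a critical play moves to a non-major child, another critical play passes through the major child. That move is therefore a fork. A play is determined by the indices of its non-major moves, so $|U|\le\sum_{i\le r}\binom ni\le(n+1)^r$.

Finally, each play is critical for an interval of thresholds. As $\tau$ increases, the set of critical plays thus changes at most $2|U|$ times, and it is eventually empty.
\end{proof}

\begin{proof}[Proof of the Refinement Lemma]
The inclusion follows from~\eqref{eq:lip} and $2n\eta_{t+1}+n\eta_t\le2n\eta_t$.

Now suppose $T_t(\tau)=T_t(\tau')=T$. We may assume $T\ne\emptyset$. Define the \emph{clipped slack} of a position to be its slack under $V^{(t+1)}$, truncated to the interval $[-n\eta_t,n\eta_t]$. Truncation commutes with maximum and minimum. We claim that each prefix of a member of $T$ has the same clipped slack for $\tau$ as for $\tau'$.

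We use backward induction. A member of $T$ meets both thresholds, so the claim holds for it. Next consider a Max position that is a prefix of a member of $T$, and a child of it that is not. For either threshold, this child is not close at scale $t$, and its slack is at most its parent's. Its slack under $V^{(t)}$ is therefore below $-2n\eta_t$. By~\eqref{eq:lip}, its clipped slack is $-n\eta_t$ for both thresholds. Likewise, such a child of a Min position has clipped slack $n\eta_t$ for both thresholds. The remaining children are covered by the induction hypothesis, and the claim follows.

Since $2n\eta_{t+1}<n\eta_t$, the clipped slacks determine which members of $T$ are critical at scale $t+1$.
\end{proof}

\begin{proof}[Proof of the Box Lemma]
Let $(p,\tau)$ be a Pareto optimum in the box, and let $i\le d$. Choose $0<\gamma\le\eta_t/2$ so small that no play has $p^i<\Obj^i(x)<p^i+\gamma$. Let $p'$ be $p$ with its $i$th coordinate raised by $\gamma$.

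From the root, Max can guarantee $(p,\tau)$ but not $(p',\tau)$. Any non-terminal position with this property has a child with the same property, whoever owns it. Following such children, we reach a play $x$ with $\Obj^i(x)=p^i$. Every prefix of $x$ has slack in $[0,\gamma)$ when $p$ is used in place of $b$. Replacing $p$ by $b$ and $V$ by $V^{(t)}$ changes slacks by at most $\eta_t/2+n\eta_t$. Hence $x\in T_t(\tau)\subseteq U_t$.

So each coordinate of $p$ has at most $|U_t|$ possible values. Two distinct Pareto optima cannot have the same $p$, which proves the lemma.
\end{proof}

\section{The Tie Lemma}

\begin{proof}[Proof of the Tie Lemma]
Write $\eta=\eta_t$, and fix a set $J$ of $r$ indices. Condition on the columns of $V$ outside $J$. Up to a null set, the remaining $dr$ entries range over $(2/\eta)^{dr}$ cubes of side $\eta$, and the list is constant on each cube. Fix a cube and a pair $(\tau,x)$ in its list. We bound the volume of the part of the cube on which every $j\in J$ is a $\gamma$-tie.

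For $j\in J$, write
\[
V_j=(z_j,0)+s_j(1,\dots,1),\qquad z_j\in\R^{d-1},\quad s_j\in\R.
\]
This change of variables preserves volume. Within the cube, each $z_j$ ranges over a set of volume at most $(2\eta)^{d-1}$. Fix all of the $z_j$.

The variable $s_j$ adds $s_jx'_j$ to the slack of each play $x'$. Consider the two children of $x_1\cdots x_{j-1}$. Whether their slacks are finite does not depend on $V$, and we may assume that they are. Each $s_i$ with $i<j$ shifts both slacks by the same amount, while $s_j$ shifts only one of them. The difference of the two slacks therefore has the form
\[
s_j+F_j\bigl((s_i)_{i\in J,\ i>j}\bigr).
\]
Integrate over the $s_j$ one at a time, beginning with the smallest $j$. Each integration removes one constraint and contributes a factor of at most $2\gamma$. So the volume in question is at most $\bigl(2\gamma(2\eta)^{d-1}\bigr)^r$.

The joint density of the $dr$ entries is at most $\phi^{dr}$. Summing over $J$, the cubes, and the listed pairs, we bound the probability by
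\[
n^r\cdot(2/\eta)^{dr}\cdot N\cdot\phi^{dr}\bigl(2\gamma(2\eta)^{d-1}\bigr)^r=N\bigl(n(4\phi)^d\gamma/\eta\bigr)^r.\qedhere
\]
\end{proof}

\section{The Measurement Lemma}

We now turn to the lower bounds. This section describes a query procedure, with no players yet. In the next section optimal play will carry it out. From here on $n$ is large and $\lambda=\lceil\log n\rceil$.

A \emph{formula} in $u\in[-1,1]^m$ is a binary tree of $\min$ and $\max$ gates, of depth $O(\lambda^2)$. Its leaves have the form $c+\ip\alpha u$, with $\alpha\in\{\pm1\}^m$ and $|c|=O(n)$. Negating a formula, or adding a constant of size $O(n)$ to it, gives a formula of the same depth.

A \emph{grid} is a set $\Gamma=(\zeta+\Delta\Z)\cap[-2n,2n]$ with spacing $2^{-\lambda^2}\le\Delta\le n$. Its \emph{cells} are the half-open intervals between consecutive points. If $F$ is a formula, then so is
\begin{equation}\label{eq:dist}
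\dist(F,\Gamma)=\min_{z\in\Gamma}\max(F-z,\,z-F),
\end{equation}
with depth larger by $O(\lambda^2)$. We will nest this operation only twice.

A \emph{query} is a pair $(F,\Gamma)$, where $|F|\le n$ on $[-1,1]^m$. Its \emph{true answer} is the cell containing $F(u)$. An adaptive procedure must specify its next query, and finally its output, after any sequence of answers, whether true or not.

\begin{named}{Measurement Lemma}
Let $m\in[\sqrt n,n]$ be a power of two, and let $2^{-\lambda^2/2}\le\delta\le1$. There is a randomized adaptive procedure making a fixed number of queries, and there are fixed \emph{margins} $\mu_1,\mu_2,\dots$, one per query, with
\[
\frac{\delta}{256m^{4/5}}\le\mu_i\le\delta\qquad\text{and}\qquad\sum_i\frac\delta{\mu_i}=O(\lambda^2m).
\]
The procedure outputs a vector $\hat u\in[-1,1]^m$. For every $u\in[-1,1]^m$, if all answers are true, then the following hold with probability $1-O(\lambda^2n^{-1/10})$.
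\begin{enumerate}
\item[(i)] For every $i$, the $i$th query $(F,\Gamma)$ has $\dist(F(u),\Gamma)\ge\mu_i$.
\item[(ii)] $\|\hat u-u\|_\infty\le n^{-1/25}\delta$.
\end{enumerate}
\end{named}

\begin{proof}
Put $G=\lceil m^{2/5}\rceil$ and $\Delta_k=\delta(8G)^{2-k}$ for $k=1,2,3,4$.

\emph{Three levels of formulas.} Level $1$ consists of the $m$ coordinates of $Hu$, where $H$ is a Hadamard matrix of order $m$. Each formula $F$ of level $k$ receives $2\lambda$ grids $\Gamma_{F,1},\dots,\Gamma_{F,2\lambda}$. They have spacing $\Delta_k$ and independent uniform shifts. We call the second index the \emph{trial}.

For $k=1,2$, split level $k$ into as few groups of size at most $G$ as possible. For each group $B$ and each trial $i$, put the formula
\[
F_{B,i}=\min_{F\in B}\dist(F,\Gamma_{F,i})
\]
into level $k+1$. The three levels have $m$, $O(\lambda m/G)$, and $O(\lambda^2m/G^2)$ formulas.

\emph{The procedure.} Query every formula of level $3$, using trial $1$. Then, for $k=2$ and afterwards for $k=1$, handle each group $B$ of level $k$ as follows. Select the trial $i$ for which the answer to $F_{B,i}$ has the largest left endpoint, breaking ties by index. Query every $F\in B$ with the grid $\Gamma_{F,i}$. Finally, let $\hat\ell$ be the vector of midpoints of the level-$1$ answers. Output $H^{\mathsf T}\hat\ell/m$, with its coordinates truncated to $[-1,1]$.

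Queries of level $k$ are assigned the margin $\Delta_{k+1}$. The stated bounds on the margins follow from $G\le2m^{2/5}$ and the sizes of the levels.

\emph{Property (i).} A fixed number lies within $\mu$ of a randomly shifted grid of spacing $\Delta$ with probability at most $2\mu/\Delta$. The value of a formula of level $k$ depends only on $u$ and on grids of lower levels. Hence a query of level $3$ violates its margin with probability at most $1/(4G)$. The probability that any of them does so is $O(\lambda^2m/G^3)=O(\lambda^2n^{-1/10})$.

Now let $B$ be a group of level $k\le2$. Given the lower levels, the trials independently satisfy $F_{B,i}(u)\ge\Delta_k/(4G)=2\Delta_{k+1}$, each with probability at least $1/2$. There are at most $n$ groups. So, except with probability $n2^{-2\lambda}\le1/n$, every group has such a trial. The answers at level $k+1$ are intervals of length $\Delta_{k+1}$. The selected trial therefore has $F_{B,i}(u)\ge\Delta_{k+1}$, which is the required margin.

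\emph{Property (ii).} For the $j$th formula of level $1$ and trial $i$, let $\rho_{j,i}$ be the midpoint of the cell containing $(Hu)_j$, minus $(Hu)_j$. These variables are independent and uniform on $[-\Delta_1/2,\Delta_1/2]$. The corresponding distance to the grid is $\Delta_1/2-|\rho_{j,i}|$. Thus the selected trials depend only on the absolute values $|\rho_{j,i}|$ and on the grids of levels $2$ and $3$.

Condition on these. The coordinates of $\hat\ell-Hu$ then have independent uniform signs, and magnitudes at most $\Delta_1/2$. Since $H^{\mathsf T}H=mI$, Hoeffding's inequality shows that, except with probability $2me^{-2\lambda}\le2/n$,
\[
\|\hat u-u\|_\infty\le\Delta_1\sqrt{\lambda/m}\le16\sqrt\lambda\,m^{-1/10}\delta\le n^{-1/25}\delta.\qedhere
\]
\end{proof}

\section{The Staircase Lemma}\label{sec:staircase}

In this section we write moves as $y_j=2x_j-1\in\{\pm1\}$. We describe the plays by giving the rules of the game, and we define $h$ by saying what is added to it along a play.

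\subsection{Stages, rounds, and blocks}

\paragraph{Stages.} Choose powers of two $\Lambda\in[\lambda^8,2\lambda^8]$ and $M\in[\sqrt n,2\sqrt n]$. Let $S$ be the largest integer with $2\Lambda^SM\le n$. Then $S=\Theta(\log n/\log\log n)$. For $0\le s\le S$, put
\[
m_s=\Lambda^{S-s}M,\qquad\delta_s=n^{-s/25},
\]
and let $\delta_*=\delta_S$. Split the variables into consecutive sets $X_0,\dots,X_S$, with $|X_0|\ge m_0$ and $|X_s|=m_s$ for $s\ge1$.

Stage $s$ is played on $X_s$. For $s<S$, it runs the procedure of the Measurement Lemma, with parameters $m_{s+1}$ and $\delta_s$, on the vector $u=(w_j)_{j\in X_{s+1}}$. The random grids of these procedures are independent and are built into the game.

\paragraph{Rounds.} Each query is handled by one \emph{round}, which inherits the query's margin. Stage $S$ consists of a single \emph{last round}, with margin $\mu_*=\delta_SM^{-4/5}$. The margin $\mu$ of any round in a stage $s<S$ satisfies
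\begin{equation}\label{eq:margins}
\frac{\mu}{\mu_*}\ge\frac{n^{(S-s)/25}}{256\,\Lambda^{S-s-1}}\ge2.
\end{equation}

The \emph{transcript} at the start of a round is the list of answers accepted in earlier rounds. It determines the current query. In stage $s\ge1$ it also determines the estimates $\hat w_j$, for $j\in X_s$, output by the previous stage. We set $\hat w_j=0$ on $X_0$.

\paragraph{Blocks.} Let $D=C_0\lambda^2$, where $C_0$ is a sufficiently large integer constant. A round of stage $s$ with margin $\mu$ has \emph{precision} $\nu=\mu/(16D)$. It is played on $D$ consecutive \emph{blocks}, each containing at least $4\lambda\delta_s/\nu+2$ variables. So a round needs $O(\lambda^5\delta_s/\mu)$ variables. Stage $s<S$ needs $O(\lambda^7m_{s+1})\le m_s$ variables in all, and stage $S$ needs $O(\lambda^5M^{4/5})\le M$. We enlarge the last block of each stage so that the blocks partition $X_s$.

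For $j\in X_s$, build into the game an independent number $\xi_j$, uniform on $[-2\delta_s,2\delta_s]$, and let $z_j=\hat w_j+\xi_j$. There are two exceptions: for $j=n-1$ and $j=n$, let $z_j$ be a multiple of $1/W$ nearest to $\hat w_j$. When variable $j$ is played in a block, we add $-z_jy_j$ to $h$. Its net contribution to the payoff is then $e_jy_j$, where
\[
e_j=w_j-z_j,\qquad|e_j|\le4.
\]

\subsection{The rules of a round}

Each round is entered with a sign $\sigma\in\{\pm1\}$, and the first round has $\sigma=1$. The player who maximizes $\sigma$ times the payoff is called the \emph{Prover}. The other is called the \emph{Skeptic}. The Prover owns the odd-numbered blocks and the Skeptic the even-numbered ones. The owner of a block sets all of its variables freely. The \emph{decision} of the block is the product of $\sigma y_j$ over its variables.

The rules depend only on decisions. A choice among at most $2^i$ options is made using the next $i$ blocks of the player concerned, through a fixed surjection from decisions to options. The decisions of the other player's blocks in between are ignored, as are those of any blocks left over at the end. Every round but the last proceeds as follows.

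\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Round with query $(F,\Gamma)$, precision $\nu$, and sign $\sigma$, in stage $s<S$:}
\begin{enumerate}\itemsep2pt
\item The Prover names a cell $[l,r)$ of $\Gamma$. The Skeptic accepts it or challenges it.
\item If it is challenged, the players descend the formula $\min(F-l,\,r-F)$. The Prover chooses at $\max$ gates and the Skeptic at $\min$ gates. They reach a leaf $c+\ip\alpha u$.
\item In either case, the Prover chooses $k\in\nu\Z\cap[-6n,6n]$, and then the Skeptic chooses $\chi\in\{\pm1\}$.
\item If the cell was accepted, add $-\sigma\chi k$ to $h$ and append the cell to the transcript. The next round is entered with sign $\sigma\chi$.
\item If the cell was challenged, \emph{Max} chooses $a\in\nu\Z\cap[0,1]$. Add $\sigma(c-\chi k)+a$ to $h$. All variables after this round are now forced: $y=\sigma\alpha$ on $X_{s+1}$, and $y_j=\sigma\chi$ for the others. Nothing more is added to $h$.
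\end{enumerate}}}
\medskip

In the last round the only choice is that Max picks $a\in\nu\Z\cap[0,1]$, which is added to $h$. Every play contains exactly one choice of $a$, and this defines $a(x)$.

Step 3 lets the players cancel a quantity that the rules do not know. After a challenge, it cancels the weights that do not belong to the leaf. After an acceptance, it cancels the noise accumulated in all later rounds.

For large $n$ all precisions are at least $2^{-\lambda^2}$. The choices in a round therefore take $O(\lambda^2)$ decisions, with a constant independent of $C_0$, and they fit into $D$ blocks. There are at most $n$ rounds, so $|h|=O(n^2)\le n^3$.

\subsection{The good event}

Fix $w$. The \emph{honest} transcripts are those consisting of true answers. They depend only on $w$ and the grids. Call the game \emph{good} if, along the honest transcripts,
\begin{enumerate}
\item[(G1)] both conclusions of the Measurement Lemma hold in every stage $s<S$, and
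\item[(G2)] every block contains a variable with $|e_j|\le\nu$, where $\nu$ is the precision of its round.
\end{enumerate}
Condition (G1) fails with probability $O(S\lambda^2n^{-1/10})$. When it holds, $|w_j-\hat w_j|\le\delta_s$ for all $j\in X_s$. Given such grids, each variable $j\in X_s$ other than $n-1$ and $n$ independently has $|e_j|\le\nu$ with probability $\nu/(2\delta_s)$. A block thus violates (G2) with probability at most $e^{-2\lambda}\le n^{-2}$. Hence the game is good with probability $1-o(1)$, uniformly in $w$. We assume from now on that it is good.

\subsection{Optimal play is honest}

\paragraph{From variables to decisions.} Consider a round entered with the honest transcript. A block contributes $\sum_je_j(\sigma y_j)$ to $\sigma$ times the payoff. Its owner can achieve one of the two decisions by setting every variable in his own favor. He achieves the other most cheaply by reversing a variable with the least $|e_j|$. So the best contribution for a given decision is
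\[
\sum_j|e_j|-\text{fee}\quad\text{for the Prover},\qquad-\sum_j|e_j|+\text{fee}\quad\text{for the Skeptic}.
\]
The fee is either $0$ or $2\min_j|e_j|\le2\nu$. It depends on the block and the decision, but not on $\sigma$ or $\theta$.

Let $E$ be the sum of $|e_j|$ over the Prover's blocks, minus the corresponding sum over the Skeptic's blocks. Then $|E|\le4n$, and $E$ does not depend on $\sigma$ or $\theta$ either. We may regard the round as a game of decisions, in which the blocks contribute the constant $E$ together with fees totalling at most $2D\nu$. An optimal play makes optimal decisions in this game.

\paragraph{The last round.} Number the rounds $1,\dots,N$ and fix $\theta$. Let $v_i^\sigma$ be the value of entering round $i$ with sign $\sigma$ and the honest transcript, counting only contributions from that round on.

In the last round Max can choose $a\in(\theta-\nu,\theta]$, while any $a>\theta$ gives payoff $-\infty$. Hence
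\[
|v_N^\sigma-\sigma E_N-\theta|\le(2D+1)\nu\le\mu_*/4,
\]
where $E_N$ is the constant $E$ of that round. Define $\bar\theta$ and $Z_N$ by the two equations $v_N^\sigma=\bar\theta+\sigma Z_N$. Then
\begin{equation}\label{eq:last}
|\bar\theta-\theta|\le\mu_*/4\qquad\text{and}\qquad|Z_N-E_N|\le\mu_*/4.
\end{equation}

\begin{named}{Claim}
For every $i$ there is a number $Z_i$ with $|Z_i|\le5n$ such that $v_i^\sigma=\bar\theta+\sigma Z_i$ for both signs. For $i<N$, every optimal play from the start of round $i$ names the true cell and accepts it. Moreover $Z_i=\Psi_i(Z_{i+1})$, for a $1$-Lipschitz function $\Psi_i$ that does not depend on $\theta$.
\end{named}

\begin{proof}
The case $i=N$ follows from~\eqref{eq:last}. Suppose the claim holds for $i+1$, and let round $i$ have margin $\mu$ and precision $\nu$. We measure outcomes by the Prover's \emph{score}, $\sigma(\text{payoff}-\bar\theta)-E$. At first we ignore the fees.

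Suppose the true cell is named and accepted. After Step 3 the score is
\[
-\chi k+\sigma\bigl(v_{i+1}^{\sigma\chi}-\bar\theta\bigr)=\chi(Z_{i+1}-k).
\]
The Prover maximizes over $k$ and the Skeptic then minimizes over $\chi$. Since $|Z_{i+1}|\le5n$, the result lies in $[-\nu,0]$.

Suppose instead that some cell is challenged and the leaf $c+\ip\alpha u$ is reached. Let $J$ be the sum of $w_j$ over the variables after this round that lie outside $X_{s+1}$. Then $|J|\le n$. Provided $a\le\theta$, the score is
\[
c+\ip\alpha u+\chi(J-k)+\sigma(a-\bar\theta).
\]
With optimal choices of $k$, $\chi$, and $a$, this is within $2\nu+\mu_*/4$ of the value of the leaf. So challenging $[l,r)$ is worth $\min(F(u)-l,\,r-F(u))$, up to the same error. By (G1), that minimum is at least $\mu$ for the true cell and at most $-\mu$ for every other cell.

Now restore the fees. By~\eqref{eq:margins}, the total error in each of these estimates is at most
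\[
(2D+2)\nu+\mu_*/4\le\mu/4+\mu/8<\mu/2.
\]
Thus accepting the true cell is worth strictly between $-\mu/2$ and $\mu/2$, and challenging it is worth more than $\mu/2$. Naming a false cell is worth less than $-\mu/2$, because the Skeptic can challenge it. It follows that optimal play names the true cell and accepts it.

We may therefore delete the false cells and the challenges without changing the value. What remains is a minimax tree of decisions, whose leaf scores are $\chi(Z_{i+1}-k)$ adjusted by fees. Neither this tree nor its fees depend on $\sigma$ or $\theta$. Its value is a $1$-Lipschitz function of $Z_{i+1}$, and we let $\Psi_i$ be that function plus $E$. Then $\sigma(v_i^\sigma-\bar\theta)=\Psi_i(Z_{i+1})$ for both signs, and this number has absolute value at most $4n+\mu/2\le5n$.
\end{proof}

\begin{proof}[Proof of the Staircase Lemma]
Let $\Psi=\Psi_1\circ\dots\circ\Psi_{N-1}$ and $v_0=\Psi(E_N)$. Neither depends on $\theta$. The Claim gives $v(\theta)=\bar\theta+\Psi(Z_N)$. By~\eqref{eq:last},
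\[
|v(\theta)-\theta-v_0|\le\mu_*/2\le\delta_*,
\]
which is (i).

For (ii), take $\theta=1$. By the Claim, an optimal play reaches the last round with the honest transcript. For $j=n-1$ and $j=n$ we have $|\hat w_j-w_j|\le\delta_*\le1/(3W)$. If $w_j$ is a multiple of $1/W$, then $z_j=w_j$, and so $e_j=0$. These two variables are the final moves of the game, and they belong to the same block. Reversing both of them changes neither the decision of that block nor the payoff. Since one player makes both moves, the result is a second optimal play.
\end{proof}

\section{The Few-Turns Proposition}\label{sec:turns}

We adapt Ta-Shma's proof of the Isolation Lemma~\cite{TaS15}, which shifts the weights in favor of an optimal solution.

\begin{proof}[Proof of the Few-Turns Proposition]
Fix $\gamma>0$ and a play $x$. Define a vector $s=s(x)$ as follows. If move $j$ lies in the $i$th turn of $x$, then $|s_j|=\gamma(n+1)^{k-i}$. The sign of $s_j$ is positive if the mover is Max and $x_j=1$, or if the mover is Min and $x_j=0$. Otherwise it is negative.

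Suppose a play $x'$ first differs from $x$ at a move of Max in turn $i$. Each difference within that turn contributes $-\gamma(n+1)^{k-i}$ to $\ip s{x'-x}$. Later turns, if there are any, contribute at most $n\gamma(n+1)^{k-i-1}$ in total. So $\ip s{x'-x}\le-\gamma$. Symmetrically, $\ip s{x'-x}\ge\gamma$ if the first difference is at a move of Min.

Now suppose $x$ is optimal, with finite payoff, for the weights $w$. Then for the weights $w+s(x)$ it is \emph{$\gamma$-strict}: it is optimal, and every deviation from it worsens the value by at least $\gamma$ for the deviating player.

For (a), take $\gamma=1$. The map $(u,x)\mapsto u+s(x)$ is injective on pairs with $x$ optimal for $u$, because $x$ is the only optimal play for the image. The images lie in a box containing $(W+2(n+1)^{k-1})^n$ integer points. Dividing by $W^n$ gives the bound.

For (b), take $\gamma=(n+1)^{-k}$. Use the payoff $\Obj^1$, with $-\infty$ for plays that miss the threshold $\tau$. Distinct Pareto optima have distinct first coordinates, and each is the payoff of a play that is optimal for some $\tau$. The shifts have entries of size at most $1/(n+1)$, so they enlarge the volume of $[-1,1]^n$ by a factor of at most $e$. It therefore suffices to show that, for each $V\in[-2,2]^n$, only $O((R+n)/\gamma)$ plays are $\gamma$-strict for some $\tau$.

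Fix $b$. If $x$ is $\gamma$-strict for $\tau$ and $|\Obj^1(x)-b|\le\gamma/3$, then $T(V,\tau,\gamma/3)=\{x\}$. By the Threshold Lemma, $x$ always moves to the major child. So there is at most one such play for each $b$, over all $\tau$. Covering $[-R-2n,R+2n]$ by intervals of length $2\gamma/3$ completes the proof.
\end{proof}

\section{Conclusion}

We leave several questions open. The most immediate is whether the exponent in the Main Theorem should be $\log n$ or $\log n/\log\log n$. Our upper bound loses the difference in one place, the estimate $|U|\le(n+1)^r$ of the Threshold Lemma. The best dependence of the exponent on $d$ is also unknown.

It would be interesting to know which restrictions on a game restore a polynomial bound. Our construction uses precise base payoffs, it lets the players exchange roles, and it remembers a long transcript. We do not know whether a superpolynomial lower bound holds when the base payoffs vanish, when each variable has a fixed owner, or when the game is played on a graph of polynomial size. A polynomial bound on the moments in the last case would make backward induction a smoothed polynomial-time algorithm for a PSPACE-hard problem.

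\begin{thebibliography}{BGRR14}

\bibitem[ACL26]{ACL26}
A.~Asadi, K.~Chatterjee, and R.~Luo.
\newblock Algorithms with smoothed polynomial-time complexity for deterministic discounted-sum and mean-payoff games.
\newblock arXiv:2610.14150, 2026.

\bibitem[BG23]{BG23}
T.~Brihaye and A.~Goeminne.
\newblock Multi-weighted reachability games and their application to permissiveness.
\newblock arXiv:2308.09625, 2023.

\bibitem[BGRR14]{BGRR14}
T.~Brunsch, N.~Goyal, L.~Rademacher, and H.~R\"oglin.
\newblock Lower bounds for the average and smoothed number of {P}areto-optima.
\newblock {\em Theory of Computing}, 10(10):237--256, 2014.

\bibitem[BR15]{BR15}
T.~Brunsch and H.~R\"oglin.
\newblock Improved smoothed analysis of multiobjective optimization.
\newblock {\em Journal of the ACM}, 62(1), 2015.

\bibitem[BRV07]{BRV07}
R.~Beier, H.~R\"oglin, and B.~V\"ocking.
\newblock The smoothed number of {P}areto optimal solutions in bicriteria integer optimization.
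\newblock In {\em Proceedings of IPCO}, pages 53--67, 2007.

\bibitem[BV04]{BV04}
R.~Beier and B.~V\"ocking.
\newblock Random knapsack in expected polynomial time.
\newblock {\em Journal of Computer and System Sciences}, 69(3):306--329, 2004.

\bibitem[BV06]{BV06}
R.~Beier and B.~V\"ocking.
\newblock Typical properties of winners and losers in discrete optimization.
\newblock {\em SIAM Journal on Computing}, 35(4):855--881, 2006.

\bibitem[CKS81]{CKS81}
A.~Chandra, D.~Kozen, and L.~Stockmeyer.
\newblock Alternation.
\newblock {\em Journal of the ACM}, 28(1):114--133, 1981.

\bibitem[FJ15]{FJ15}
J.~Fearnley and M.~Jurdzi\'nski.
\newblock Reachability in two-clock timed automata is {PSPACE}-complete.
\newblock {\em Information and Computation}, 243:26--36, 2015.

\bibitem[Hot44]{Hot44}
H.~Hotelling.
\newblock Some improvements in weighing and other experimental techniques.
\newblock {\em Annals of Mathematical Statistics}, 15(3):297--306, 1944.

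\bibitem[LS24]{LS24}
B.~Loff and M.~Skomra.
\newblock Smoothed analysis of deterministic discounted and mean-payoff games.
\newblock arXiv:2402.03975, 2024.

\bibitem[LS26]{LS26}
B.~Loff and M.~Skomra.
\newblock Smoothed analysis of policy iteration and value iteration for deterministic discounted and mean-payoff games played on any graph.
\newblock arXiv:2610.22149, 2026.

\bibitem[MO12]{MO12}
A.~Moitra and R.~O'Donnell.
\newblock Pareto optimal solutions for smoothed analysts.
\newblock {\em SIAM Journal on Computing}, 41(5):1266--1284, 2012. arXiv:1011.2249.

\bibitem[MS20]{MS20}
J.~B. Martin and R.~Stasi\'nski.
\newblock Minimax functions on {G}alton--{W}atson trees.
\newblock {\em Combinatorics, Probability and Computing}, 29(3):455--484, 2020.

\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~Vazirani, and V.~Vazirani.
\newblock Matching is as easy as matrix inversion.
\newblock {\em Combinatorica}, 7(1):105--113, 1987.

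\bibitem[NU69]{NU69}
G.~Nemhauser and Z.~Ullmann.
\newblock Discrete dynamic programming and capital allocation.
\newblock {\em Management Science}, 15(9):494--505, 1969.

\bibitem[Pea80]{Pea80}
J.~Pearl.
\newblock Asymptotic properties of minimax trees and game-searching procedures.
\newblock {\em Artificial Intelligence}, 14(2):113--138, 1980.

\bibitem[RT09]{RT09}
H.~R\"oglin and S.-H. Teng.
\newblock Smoothed analysis of multiobjective optimization.
\newblock In {\em Proceedings of FOCS}, pages 681--690, 2009.

\bibitem[ST04]{ST04}
D.~Spielman and S.-H. Teng.
\newblock Smoothed analysis of algorithms: {W}hy the simplex algorithm usually takes polynomial time.
\newblock {\em Journal of the ACM}, 51(3):385--463, 2004.

\bibitem[SZ99]{SZ99}
M.~Saks and S.~Zhou.
\newblock $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$.
\newblock {\em Journal of Computer and System Sciences}, 58(2):376--403, 1999.

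\bibitem[TaS15]{TaS15}
N.~Ta-Shma.
\newblock A simple proof of the {I}solation {L}emma.
\newblock Electronic Colloquium on Computational Complexity, TR15-080, 2015.

\end{thebibliography}

\end{document}
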